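\documentclass[reqno,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\fp}{\mathfrak p}
\newcommand{\AR}{\mathcal A^{\mathbb R}}
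\DeclareMathOperator{\Stab}{Stab}
\newcommand{\Astab}{\mathcal A\mathrm{Stab}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\gl}{gl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A short construction of the space of augmented stability conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Halpern-Leistner and Robotis enlarged the quotient $\Stab(\cC)/\bC$ of a stability manifold to a space $\Astab(\cC)$. They showed that it is Hausdorff, that its admissible points are limits of ordinary stability conditions, and that it is a manifold with corners at generic admissible points. We give a short, self-contained proof of this theorem. The main observation is that the subcategories underlying the limit of a net are determined by two flags, each of which records the growth of one deformed mass function.
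\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

To a triangulated category $\cC$ and a surjection $\cl:K_0(\cC)\to\Lambda$ onto a lattice, Bridgeland \cite{Br} attached a complex manifold $\Stab(\cC)$ of stability conditions. A divergent path in $\Stab(\cC)/\bC$ can break $\cC$ into pieces: objects whose phases drift apart become semiorthogonal, and objects of relatively small mass form a thick subcategory \cite{HLJR}. Halpern-Leistner and Robotis \cite{HLR} turned such limits into the points of a space $\Astab(\cC)$. A point of it, called an \emph{augmented stability condition}, is a system of thick subcategories indexed by components of a nodal rational curve, with a stability condition on each of the resulting subquotients.

This paper reproves their main theorem. From the literature we take only Verdier's results on quotient categories and three standard facts about $\Stab(\cC)$, all stated in Section~\ref{S:prelim}.

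\subsection*{The main theorem}

The following is Theorem A of \cite{HLR}. We prove it in the precise form given there by Theorem 5.16, Proposition 6.3 and Theorem 6.7.

\begin{introthm}[Halpern-Leistner--Robotis]\label{T:A}
Let $\cC$ be a stable dg-category. The convergence conditions of Definition~\ref{D:conv} define a Hausdorff topology on $\Astab(\cC)$, and $\Stab(\cC)/\bC$, with its usual topology, is an open subspace (Theorem~\ref{T:top}). Moreover:
\begin{enumerate}
\item a generic point determines a semiorthogonal decomposition $\cC=\langle\cC_1,\dots,\cC_k\rangle$ with $\Lambda=\bigoplus_i\cl(K_0(\cC_i))$, and a point of each $\Stab(\cC_i)/\bC$ (Section~\ref{S:aug});
\item every admissible point is a limit of points of $\Stab(\cC)/\bC$ (Proposition~\ref{P:closure});
\item near a generic admissible point, logarithms of central charges make $\Astab(\cC)$ a manifold with corners, in a canonical way (Theorem~\ref{T:corners}).
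\end{enumerate}
\end{introthm}

Two definitions in \cite{HLR} need care, because (2) is false under their most literal reading. First, the marking function $\ell^t(E)$ should be required to be continuous only at points where $E$ is $t$-well-placed. This is the condition used in the proofs of \cite{HLR}. Second, the word ``gluable'' in the definition of admissibility must include compatibility with $\Lambda$, as it does in the setting of \cite{HLJR}, from which it is taken. We adopt these readings. The counterexamples that force them are in Remarks~\ref{R:weak} and~\ref{R:lattice}.

\subsection*{Growth filtrations}

The hard part of Theorem~\ref{T:A} is uniqueness of limits. In \cite{HLR} a limit is rebuilt from the objects that are almost semistable along the net. This requires mass to be asymptotically additive along certain filtrations, which rests on a reverse triangle inequality proved in \cite{HLR2}. Nets of boundary points are then reduced to nets in the interior by a sequence of reconstruction lemmas.

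We use only the ordinary triangle inequality for the deformed mass $m^t$. It implies that the objects whose $m^t$ grows no faster than that of a fixed object form a triangulated subcategory. So for almost every $t$, a convergent net determines a flag of subcategories of $\cC$. For $t\gg0$, the flags for $t$ and $-t$ together determine every subcategory underlying the limit, by the rule that gives the relative position of two flags in a vector space. The same argument applies to nets in the boundary.

Three further simplifications shorten the rest.
\begin{enumerate}
\item One lemma on order ideals (Lemma~\ref{L:ideals}) replaces the theory of scale filtrations.
\item Writing a multi-scale line as a tuple of polynomials gives the local model directly, with no need for an algebraic moduli space or a blowup.
\item One convergence lemma for glued stability conditions (Lemma~\ref{L:glueconv}) yields both (2) and (3), without the theory of quasi-convergent paths.
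\end{enumerate}

\subsection*{Related work}

The notions studied here are those of \cite{HLR}, which contains the only earlier proof of Theorem~\ref{T:A} that we know. We also keep three of its arguments: the recursion in Construction~\ref{C:rows}, the triangle inequality for the directed distance, and the proof that the charts in (3) are injective. The independent theorem of \cite{HLR} on moduli of semistable objects is not treated here. Li \cite{Li} has disproved the simple form of its manifold-with-corners conjecture, which concerns non-generic points as well; this does not affect Theorem~\ref{T:A}. Further convergence criteria are given in \cite{RV}.

Deformed masses come from \cite{DHKK}. Their triangle inequality was stated by Ikeda \cite{Ike}, who used it to bound their variation, and the proof was completed in \cite{HLR2}. The proof below is an instance of the Cauchy--Crofton formula; projected masses also appear in \cite{Pol}. Subcategories defined by smallness of mass occur in \cite{BPPW,HLJR}. Lemma~\ref{L:glue} is a variant of the strong gluing of \cite{HLJR}, which builds on \cite{CP}. The algebraic space of multi-scale lines is studied in \cite{HLR,Rob}, and our description of its real version by directions and ratios imitates the treatment of configuration spaces in \cite{Sin}.

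\section{Preliminaries}\label{S:prelim}

We work in the homotopy category, so $\cC$ may be any essentially small triangulated category. Subcategories are strictly full. In a semiorthogonal decomposition $\langle\cD_1,\dots,\cD_k\rangle$ we have $\Hom(\cD_j,\cD_i)=0$ for $i<j$, and $E_i\in\cD_i$ denotes the $i$th component of an object $E$.

For a thick subcategory $\cN$, we use the following facts freely \cite[Ch.~II]{Ver}. The map $\cB\mapsto\cB/\cN$ identifies triangulated subcategories containing $\cN$ with triangulated subcategories of $\cC/\cN$, preserving thickness, intersections and quotients. If $\Hom(E[n],\cN)=0$ for all $n$, then $\Hom(E,-)$ is unchanged in $\cC/\cN$. Two objects are isomorphic in $\cC/\cN$, written $E\equiv E'\bmod\cN$, exactly when they are joined by a roof with cones in $\cN$.

\subsection{Stability conditions and deformed mass}

Stability conditions $\sigma=(Z,\cP)$ have central charge factoring through $\cl$ and satisfy the support property: $\|\cl E\|\le c\,|Z(E)|$ for a constant $c$ and all semistable $E$. On a subcategory we use the restriction of $\cl$. The categories $\cP(\phi)$ are then of finite length. Write $\phi^\pm(E)$ for the extreme Harder--Narasimhan (HN) phases of $E$ and $m(E)$ for its mass. We use three facts.
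\begin{enumerate}[label=(B\arabic*)]
\item The topology of $\Stab(\cC)$ is given by the generalized metric
\[
d(\sigma,\tau)=\sup_{E\ne0}\max\{|\phi^\pm_\sigma(E)-\phi^\pm_\tau(E)|,\ |\log m_\sigma(E)-\log m_\tau(E)|\},
\]
and $\sigma\mapsto Z$ is a local homeomorphism to $\Hom(\Lambda,\bC)$ \cite[Thm.~1.2, Prop.~8.1]{Br}, \cite{Bay}.
\item Stability of a fixed object is an open condition \cite[Prop.~7.6]{BS}.
\item If $Z_\sigma=Z_\tau$ and $\cP_\tau(\phi)\subset\cP_\sigma([\phi-\frac12,\phi+\frac12])$ for all $\phi$, then $\sigma=\tau$ \cite[Lems.~6.1, 6.4]{Br}.
\end{enumerate}

The \emph{mass measure} of $E$ is the measure on $\bR$ that places the mass of each HN factor at its phase. For $t\in\bR$ let $m^t(E)$ be the integral of $e^{t\theta}$ against it. For $E\neq0$ put
\[
\phi^t(E)=\frac1t\log\frac{m^t(E)}{m(E)},\qquad \ell^t(E)=\log m(E)+i\pi\phi^t(E),\qquad \ell=\ell^0,
\]
where $\phi^0(E)$ is the limit at $t=0$, namely the mean phase. The group $\bC$ acts so that $\ell^t_{z\cdot\sigma}=\ell^t_\sigma+z$. If we set
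\[
h_t(z)=\Re z+\tfrac t\pi\Im z,\qquad\text{then}\qquad m^t(E)=\exp h_t(\ell^t(E)).
\]

The function $t\mapsto\log m^t(E)$ is convex, and strictly so unless $E$ is semistable. Hence $\phi^t(E)$ is continuous and nondecreasing in $t$, and is constant exactly when $E$ is semistable. For a net of mass measures and a given candidate limit, it follows that
\begin{equation}\label{E:moments}
\text{if $m^s$ converges for all $s$ in an open interval containing $0$ and $t$, then $\ell^t$ converges.}
\end{equation}
For $t\ne0$ this is clear, and for $t=0$ one uses $\phi^{-s}\le\phi^0\le\phi^s$.

\begin{lem}\label{L:triangle}
For an exact triangle $E\to F\to G$ one has $m^t(F)\le m^t(E)+m^t(G)$. For $E\neq0$, the functions $m^t(E)$ and $\ell^t(E)$ are continuous on $\Stab(\cC)$.
\end{lem}

\begin{proof}
Let $H_\theta$ be the cohomology functor to the heart $\cP((\theta,\theta+1])$. The function $\Im(e^{-i\pi\theta}Z)$ is additive and nonnegative on this heart. So $y_\theta(E)=\Im(e^{-i\pi\theta}Z(H_\theta E))$ satisfies $y_\theta(F)\le y_\theta(E)+y_\theta(G)$, by the long exact sequence. An HN factor of phase $\phi$ and mass $a$ contributes $a\sin\pi(\phi-\theta)$ to $y_\theta$ when $\phi-1\le\theta<\phi$, and nothing otherwise. Therefore
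\[
\int_\bR e^{t\theta}y_\theta(E)\,d\theta=m^t(E)\int_0^1e^{-tx}\sin\pi x\,dx,
\]
and the inequality follows.

If $d(\sigma,\tau)\le\epsilon$, then $m^t_\tau(E)\le e^{(1+|t|)\epsilon}m^t_\sigma(E)$ for $\sigma$-semistable $E$. By the inequality just proved, the same holds for all $E$. By symmetry $m^t(E)$ is continuous, and so is $\ell^t(E)$ by \eqref{E:moments}.
\end{proof}

In particular, for any $P\ne0$ the lifts with $\ell(P)=0$ give a continuous section of $\Stab(\cC)\to\Stab(\cC)/\bC$.

\subsection{Gluing}

\begin{lem}\label{L:glue}
Let $\cD=\langle\cD_1,\dots,\cD_k\rangle\subset\cC$ and $\tau_i=(Z_i,\cP_i)\in\Stab(\cD_i)$. Suppose that the $Z_i$ are restrictions of one homomorphism $Z:\Lambda\to\bC$, and that
\begin{equation}\label{E:glue}
\Hom(\cP_i(\phi),\cP_j(\psi))=0\qquad\text{for $i<j$ and $\psi\le\phi+1$}.
\end{equation}
Then $Z$ and $\cP(\phi)=\bigoplus_i\cP_i(\phi)$ define $\gl(\tau_\bullet)\in\Stab(\cD)$. Every $\tau_i$-stable object remains stable, and the mass measure of $E$ is the sum of the mass measures of its components $E_i$.
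\end{lem}

\begin{proof}
By semiorthogonality and \eqref{E:glue}, there are no maps from $\cP(\phi)$ to $\cP(\psi)$ for $\phi>\psi$, and none between different summands of $\cP(\phi)$. The latter gives the claim about stable objects.

Filter $E$ by its components, starting with $E_k$, and refine by their HN filtrations. Suppose a factor $A\in\cP_j(\psi)$ is immediately followed by $B\in\cP_i(\phi)$, with $j>i$ and $\psi\le\phi$. Then $\Hom(B,A[1])=0$, so the extension of $B$ by $A$ splits and the two can be interchanged. Now sort the factors by repeatedly interchanging neighbors whose phases strictly increase. Such a pair is still in its original order, so it has $j>i$ and the move is allowed. At the end, factors of equal phase are adjacent and in their original order, so they merge into a direct sum. This is an HN filtration with the stated mass measure. The support property holds because $|Z|$ is additive on $\cP(\phi)$.
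\end{proof}

The formula for $\cP$ shows that gluing is associative and $\bC$-equivariant. The formula for mass measures gives $d(\gl(\tau_\bullet),\gl(\tau'_\bullet))\le\max_id(\tau_i,\tau_i')$, so gluing is continuous.

\section{Main definitions}

\subsection{Multi-scale lines}

\begin{defn}\label{D:line}
Let $N$ be a finite nonempty set and $z\in\bC[T]^N$, and put $z_{ij}=z_j-z_i$. The \emph{level} $\lev(i,j)$ is the degree of $z_{ij}$, where all constants have degree $0$. Let $I_{ij}$ be the coefficient of $T^{\lev(i,j)}$ in $z_{ij}$. Two tuples are \emph{equivalent} if their levels induce the same preorder on $N\times N$, their $I_{ij}$ of level $0$ agree, and on each positive level their $I_{ij}$ agree up to one factor in $\bR_{>0}$. The set of classes is $\AR_N$.

A \emph{cluster} is a set $\{j:\lev(i,j)\le m\}$, and those with $m=0$ are the \emph{terminal components}. A \emph{multi-scale line} $\Sigma$ with terminal set $V$ is a point of $\AR_V$ whose terminal components are singletons. For $u\neq v$ in $V$ put $\fp(u,v)=I_{uv}/|I_{uv}|$.
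\end{defn}

The points of $\AR_N$ are the real oriented isomorphism classes of stable $N$-marked curves of \cite[Defs.~3.1, 4.1]{HLR}. Clusters are the irreducible components, and $I_{ij}$ is the period of the differential on the component where the paths from the markings $i$ and $j$ to the root meet. Conversely, given such a curve, write each differential as $dz$. Take as the coefficient of $T^m$ in $z_i$ the coordinate of the node or marking that leads to $i$ on the level $m$ component above $i$, and $0$ if there is no such component.

If $K\subset\bC\setminus\{0\}$ is a convex cone, then $\fp(u,v)\in K$ is a strict partial order on $V$. Indeed, if the leading coefficients of $z_{uv}$ and $z_{vw}$ lie in $K$, so does that of their sum $z_{uw}$. We need the following orders, where $t\in\bR$:
\[
\begin{aligned}
u<v&\iff\fp(u,v)=1,& u\lhd v&\iff\Im\fp(u,v)>0\text{ or }u<v,\\
u\prec_tv&\iff h_t(\fp(u,v))>0,\qquad& u<_tv&\iff u\prec_tv\text{ and }u\prec_{-t}v.
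\end{aligned}
\]
The order $\lhd$ is total. The relation $u<v$ implies $u<_tv$, and the two agree for $|t|\gg0$. In \cite{HLR} they are written $<_{1,\infty}$ and $<_{1,|t|}$. If $X$ is a cluster and $u\notin X$, then $\fp(u,x)$ is the same for all $x\in X$. We write $u<X$ when it equals $1$.

\subsection{Multi-scale decompositions}

Given subcategories $(\cC_{\le v})_{v\in V}$ and $I\subset V$, let $\cC_I$ be the triangulated subcategory generated by the $\cC_{\le u}$ with $u\in I$. For a cluster $X$ put $\cC_{<X}=\cC_{\{u:u<X\}}$.

\begin{defn}[{\cite[Def.~3.6]{HLR}}]
Thick triangulated subcategories $\cC_{\le v}$ form a \emph{multi-scale decomposition} of $\cC$ over $\Sigma$ if:
\begin{enumerate}[label=(M\arabic*)]
\item $\cC_{\le v}\cap\cC_{\le w}=\cC_{\{u:\,u\le v,\ u\le w\}}$;
\item if $\Im\fp(w,v)>0$, then $\Hom(\cC_{\le v},\cC_{\le w})=0$ in $\cC/(\cC_{\le v}\cap\cC_{\le w})$;
\item $\cC_V=\cC$, and for each cluster $X$ the subcategories $\cC_X$ and $\cC_{<X}$ are thick and $\gr_X=\cC_X/\cC_{<X}$ is nonzero.
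\end{enumerate}
For $X=\{v\}$ we write $\cC_{<v}$ and $\gr_v$.
\end{defn}

\begin{const}[Rows]\label{C:rows}
Suppose $|V|>1$, and call the maximal proper clusters \emph{blocks}. If $L$ is the top level, the coefficient of $T^L$ places the blocks at distinct points of $\bC$. For $u,v$ in different blocks, $\fp(u,v)$ is the direction from one point to the other. Group the blocks on each horizontal line into a \emph{row}.

Elements of different rows have no common lower bound for $\le$. So by (M1)--(M3), the categories $\cC_R$ of the rows, from bottom to top, form a semiorthogonal decomposition of $\cC$. Within a row the $\cC_X$ increase from left to right, and $\cC_{<X}$ is the predecessor of $\cC_X$ (or zero). For a cluster $Y$ in a block $X$ we have $\cC_{<X}\subset\cC_{<Y}\subset\cC_Y\subset\cC_X$. Hence the axioms pass to the quotient by $\cC_{<X}$: the $\cC_{\le u}/\cC_{<X}$ with $u\in X$ form a multi-scale decomposition of $\gr_X$, with the same subquotients $\gr_u$.
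\end{const}

An \emph{ideal} is a subset of $V$ that is closed downward under $<$.

\begin{lem}\label{L:ideals}
For ideals $I$ and $J$, the category $\cC_I$ is thick and $\cC_I\cap\cC_J=\cC_{I\cap J}$. If $v$ is maximal in $I$, then $\gr_v\to\cC_I/\cC_{I\setminus v}$ is an equivalence.
\end{lem}

\begin{proof}
We use induction on $|V|$, the case $|V|=1$ being trivial. An object lies in $\cC_I$ exactly when its component in each row $R$ lies in $\cC_{I\cap R}$. If $R$ is the row of $v$, then inclusion and projection give inverse equivalences between $\cC_{I\cap R}/\cC_{(I\cap R)\setminus v}$ and $\cC_I/\cC_{I\setminus v}$. So we may assume that $I$ and $J$ are nonempty and lie in one row.

Let $X$ be the rightmost block meeting $I$. Then $I=\{u<X\}\cup I'$ for an ideal $I'$ of $X$, and $\cC_I$ is the preimage in $\cC_X$ of $(\gr_X)_{I'}$. A maximal element of $I$ lies in $I'$. If $J$ has a different rightmost block, then $I$ and $J$ are nested. All the claims now follow from the inductive hypothesis for $\gr_X$.
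\end{proof}

It follows that $\cC_I\subset\cC_J$ only if $I\subset J$, since $v\notin J$ gives $\cC_{\le v}\cap\cC_J\subset\cC_{<v}\ne\cC_{\le v}$. It also follows that for every $E$ there is a smallest ideal $\supp E$ with $E\in\cC_{\supp E}$.

\begin{defn}\label{D:placed}
An object $E$ is \emph{$t$-well-placed} if $\supp E$ has a greatest element $v=\dom E$ for $\le_t$. Its \emph{dominant projection} $\Pi E\in\gr_v$ is its image in $\cC_I/\cC_{I\setminus v}$, for any ideal $I\supset\supp E$ in which $v$ is maximal.
\end{defn}

Such an object is also $0$-well-placed, and $\Pi E\ne0$. Objects of $\cC_{\le v}\setminus\cC_{<v}$ are $t$-well-placed for every $t$.

This agrees with \cite[Def.~3.16]{HLR}, which is phrased using a filtration of $E$ with factors in $\cC_{\le s}\setminus\cC_{<s}$ for pairwise incomparable $s$. By Lemma~\ref{L:ideals}, those $s$ are the maximal elements of $\supp E$, and the factor at $s$ has the same image in $\gr_s$ as $E$.

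\subsection{Coarsenings}

\begin{defn}[{\cite[Def.~3.21]{HLR}}]
A multi-scale decomposition $(\cB_{\le w})_{w\in W}$ is a \emph{coarsening} of $(\cC_{\le v})_{v\in V}$ if there is a surjection $f:V\to W$ such that:
\begin{enumerate}[label=(C\arabic*)]
\item $\lev(u,v)\le\lev(u',v')$ implies $\lev(fu,fv)\le\lev(fu',fv')$;
\item if $fu\ne fv$, then $\Re\fp(u,v)>0$ implies $\Re\fp(fu,fv)>0$, and likewise for $\Im$;
\item for each cluster $Y\subset W$, with $X=f^{-1}Y$, one has $\cB_Y\subset\cC_X$, and this inclusion induces an equivalence $\cB_Y/\cB_{<Y}\to\cC_X/\cC_{<X}$.
\end{enumerate}
\end{defn}

Condition (C1) says that $f$ comes from a contraction of dual trees, and it makes $X$ a cluster. A composite of coarsenings is clearly a coarsening.

\begin{lem}\label{L:coarse}
Let $f$ be a coarsening that preserves $\le_t$, which is automatic for $t=0$. Let $v\in V$ and $w=fv$.
\begin{enumerate}[label=(\alph*)]
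\item If $E$ is $t$-well-placed for $\cC_\bullet$ with dominant vertex $v$, then it is $t$-well-placed for $\cB_\bullet$ with dominant vertex $w$. In particular $f$ is determined by the two decompositions.
\item One has $\cB_{<w}\subset\cC_{<v}$. If $E\in\cC_{\le v}\setminus\cC_{<v}$, then its dominant projection for $\cB_\bullet$ is represented by some $F\in\cB_{\le w}$ with $F\equiv E\bmod\cC_{<v}$.
\end{enumerate}
\end{lem}

\begin{proof}
We first claim that $\cB_J=\cC_{f^{-1}J}$ whenever $f^{-1}J$ is an ideal. The inclusion $\subset$ is part of (C3). For the converse let $y\in J$ and $X=f^{-1}y$. By (C3), $\cC_X$ is generated by $\cB_{\le y}$ and $\cC_{<X}$. If $u<X$, then $fu\in J$, and $fu<_0y$ by (C2). Induction along $<_0$ gives $\cC_X\subset\cB_J$.

The claim applies to the ideals $J=\{y:y\le_tw\}$ and $J'=J\setminus w$. In (a), $\supp E$ is contained in $f^{-1}J$ but not in $f^{-1}J'$. So $E\in\cB_J\setminus\cB_{J'}$, which is the assertion.

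For (b) put $X=f^{-1}w$. By (C3) we have $\cB_{<w}\subset\cC_{<X}\subset\cC_{<v}$, and there is $F\in\cB_{\le w}$ with $F\equiv E\bmod\cC_{<X}$. Since $\cC_{<X}\subset\cC_{f^{-1}J'}=\cB_{J'}$, the objects $E$ and $F$ have the same dominant projection.
\end{proof}

\subsection{Augmented stability conditions}\label{S:aug}

Let $\Lambda_{\le v}$ and $\Lambda_{<v}$ be the subspaces of $\Lambda_\bQ$ spanned by the classes of $\cC_{\le v}$ and $\cC_{<v}$.

\begin{defn}[{\cite[Def.~3.36]{HLR}}]
An \emph{augmented stability condition} $\sigma$ is a multi-scale decomposition together with points $\sigma_v\in\Stab(\gr_v)/\bC$, relative to the class maps to $\Lambda_{\le v}/\Lambda_{<v}$. We require that there be a decomposition $\Lambda_\bQ=\bigoplus_vM_v$ with $\Lambda_{\le v}=\bigoplus_{u\le v}M_u$ for all $v$. The set of these, up to relabeling $V$, is $\Astab(\cC)$.
\end{defn}

The points with $|V|=1$ form $\Stab(\cC)/\bC$. We write $\sigma\rightsquigarrow\tau$ if the decomposition of $\tau$ is a coarsening of that of $\sigma$. An object is \emph{$\sigma$-(semi)stable} if it lies in some $\cC_{\le v}\setminus\cC_{<v}$ and is (semi)stable in $\gr_v$.

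If $E$ is $0$-well-placed, we define $m^t_\sigma(E)$, $\ell^t_\sigma(E)$ and $\phi^\pm_\sigma(E)$ by evaluating a lift of $\sigma_{\dom E}$ on $\Pi E$. If $\Sigma$ is represented by $(z_v)$, a finite family $(E_i)_{i\in N}$ of such objects gives a point
\[
\ell^t_\sigma(E_\bullet)=\big(z_{\dom E_i}+\ell^t_\sigma(E_i)\big)_{i\in N}\in\AR_N,
\]
which does not depend on the lifts.

A line, or a point of $\Astab(\cC)$ over it, is \emph{generic} if $\Im\fp(u,v)\ne0$ for all $u\neq v$. The order $<$ is then empty, and (M1)--(M3) say exactly that the $\cC_{\le v}=\gr_v$, ordered by $\lhd$, form a semiorthogonal decomposition with nonzero factors. The groups $\cl(K_0(\cC_{\le v}))$ generate $\Lambda$ and lie in the independent subspaces $M_v$. This proves Theorem~\ref{T:A}(1).

\section{The space of marked multi-scale lines}

Let $\overline\bC$ be the closed disk obtained by adding to $\bC$ a point $p\infty$ for each direction $p\in S^1$. Letting $T\to+\infty$ through real values, define
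\[
\delta_{ij}=\lim z_{ij}\in\overline\bC,\qquad \rho_{ij,kl}=\lim\frac{1+|z_{ij}|}{1+|z_{kl}|}\in[0,\infty].
\]
These are functions on $\AR_N$, and they separate points. Indeed, the $\rho$'s give the order of the levels and the ratios $|I_{ij}/I_{kl}|$ within each positive level, and the $\delta$'s give the remaining data. We give $\AR_N$ the weakest topology making them continuous. It is Hausdorff.

\begin{lem}\label{L:markings}
For any map $a:N\to V$, the map $\AR_V\times\bC^N\to\AR_N$, $(z,c)\mapsto(z_{a(i)}+c_i)_i$, is continuous.
\end{lem}

\begin{proof}
The functions $\delta+c$ and $(1+|\delta+c|)/(1+|\delta|)$ extend continuously to $\overline\bC\times\bC$, the second with values in $(0,\infty)$.
\end{proof}

Fix $x\in\AR_N$ and number its positive levels $1,\dots,L$. Let $U_x$ be the open neighborhood of $x$ on which $\rho_{ij,kl}<\infty$ whenever $\lev_x(i,j)\le\lev_x(k,l)$, and $\delta_{ij}\ne0$ whenever $\lev_x(i,j)>0$. The first condition is (C1).

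By adding edges in order of increasing level, choose a tree on $N$ in which any $i$ and $j$ are joined by edges of level at most $\lev_x(i,j)$. Orient its edges, and pick an edge $e_m$ of each level $m\ge1$. On $U_x$ put $R_0=1$ and $R_m=|z_{e_m}|$, and define
\[
r_m=\lim R_{m-1}/R_m,\qquad b_e=\lim z_e/R_{\lev_x(e)}\quad\text{for each edge $e$}.
\]

\begin{prop}\label{P:charts}
The map $(b,r)$ is a homeomorphism from $U_x$ onto an open subset of $(S^1)^L\times\bC^{|N|-1-L}\times[0,\infty)^L$. These charts make $\AR_N$ a smooth manifold with corners.
\end{prop}

\begin{proof}
The functions $z/|z|$ and $|z|/(1+|z|)$ are continuous and nonzero on $\overline\bC\setminus\{0\}$. So $b$ and $r$ are finite continuous expressions in the $\delta$'s and $\rho$'s, and $|b_{e_m}|=1$. For a pair $(i,j)$ of $x$-level $m$, summing along the tree gives
\[
\lim z_{ij}/R_m=B_{ij}:=\sum_e\pm\,b_e\,r_{\lev_x(e)+1}\cdots r_m.
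\]
If $m\ge1$, then $B_{ij}\neq0$ by the definition of $U_x$. If $(k,l)$ has $x$-level $m'\ge m$, then
\[
\delta_{ij}=\frac{B_{ij}}{r_1\cdots r_m},\qquad
\rho_{ij,kl}=r_{m+1}\cdots r_{m'}\,\frac{r_1\cdots r_m+|B_{ij}|}{r_1\cdots r_{m'}+|B_{kl}|}.
\]
Thus $(b,r)$ is injective with continuous inverse. Conversely, every $(b,r)$ with $B_{ij}\ne0$ for all pairs of positive $x$-level is attained: set $z_e=b_e/(r_1\cdots r_{\lev_x(e)})$, reading each factor $1/0$ as $T$. So the image is open.

A coordinate of another chart is the limit of a quotient of $1$, $z_{ij}$ or $|z_{ij}|$ by $1$ or $|z_{kl}|$. If it is $\lim z_{ij}$ for a pair of level $0$ in both charts, it equals $B_{ij}$. Otherwise the relevant $B$'s do not vanish on the overlap, and the coordinate is a nowhere zero smooth function times a monomial $(r_{m+1}\cdots r_{m'})^{\pm1}$. Since it is finite, it is smooth.
\end{proof}

The space of \cite[\S4]{HLR} is obtained from the complex coordinates $t_m=z_{e_{m-1}}/z_{e_m}$ and $z_e/z_{e_{\lev_x(e)}}$, where $z_{e_0}=1$, by passing to polar coordinates in each $t_m$. We have $|t_m|=r_m$, and the other coordinates and the arguments of the $t_m$ are ratios of the $b$'s. So it is the same manifold with corners.

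\section{The space of augmented stability conditions}

\subsection{Convergence}

For $\sigma\in\Astab(\cC)$ choose $\sigma$-semistable \emph{reference objects} $P_v\in\cC_{\le v}\setminus\cC_{<v}$. Suppose $\sigma\rightsquigarrow\tau$ via $f$, and let $E\in\cC_{\le v}\setminus\cC_{<v}$. By Lemma~\ref{L:coarse}, both $E$ and $P_v$ are $0$-well-placed for $\tau$, with dominant vertex $fv$. Using the lift of $\tau_{fv}$ with $\ell_\tau(P_v)=0$, put
\[
\nu_\tau(E)=\big(\log m_\tau(E),\ \phi^+_\tau(E),\ \phi^-_\tau(E)\big)\in\bR^3.
\]
The \emph{directed distance} of \cite[Def.~5.12]{HLR} is
\[
\vec d(\sigma,\tau)=\sup_{v,\ E\in\cC_{\le v}\setminus\cC_{<v}}\ \ \inf_{E'\equiv E\bmod\cC_{<v}}\|\nu_\sigma(E)-\nu_\tau(E')\|_\infty.
\]

\begin{defn}\label{D:conv}
A net $\sigma_\alpha$ \emph{converges} to $\sigma$ if:
\begin{enumerate}[label=(T\arabic*)]
\item eventually $\sigma\rightsquigarrow\sigma_\alpha$, and $\ell^t_{\sigma_\alpha}(E_\bullet)\to\ell^t_\sigma(E_\bullet)$ for every $t\in\bR$ and every finite family $E_\bullet$ that is $t$-well-placed for $\sigma$;
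\item $\vec d(\sigma,\sigma_\alpha)\to0$, for some choice of reference objects;
\item every $\sigma$-stable $E\in\cC_{\le v}\setminus\cC_{<v}$ is eventually equivalent modulo $\cC_{<v}$ to a $\sigma_\alpha$-stable object.
\end{enumerate}
\end{defn}

These are the conditions of \cite[Thm.~5.16]{HLR}, with (T1) expressing convergence in the weak topology; see Remark~\ref{R:weak}. By Lemma~\ref{L:markings}, it makes no difference whether $E_\bullet$ is required to include an object for every vertex.

\begin{thm}\label{T:top}
There is a unique topology on $\Astab(\cC)$ with these convergent nets. It is Hausdorff, it contains $\Stab(\cC)/\bC$ as an open subspace, and autoequivalences that induce an automorphism of $\Lambda$ act by homeomorphisms.
\end{thm}

The proof is at the end of this section. We abbreviate the subscript $\sigma_\alpha$ to $\alpha$.

Suppose (T1) holds, with maps $f_\alpha$, and apply it with $t=0$ to the reference objects. We get $\delta_{uv}(\ell_\alpha(P_\bullet))\to\fp(u,v)\infty$ for $u\ne v$. So for large $\alpha$, either $f_\alpha u=f_\alpha v$ or $\fp(f_\alpha u,f_\alpha v)$ is close to $\fp(u,v)$. In particular $f_\alpha$ eventually preserves $\le_t$, and Lemma~\ref{L:coarse} shows that
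\begin{equation}\label{E:persist}
\text{an object that is $t$-well-placed for $\sigma$ is eventually $t$-well-placed for $\sigma_\alpha$.}
\end{equation}

\subsection{Growth filtrations}

Call $t$ \emph{regular} for $\sigma$ if $\prec_t$ is a total order. This excludes only finitely many $t$. By the previous paragraph, under (T1) a regular $t$ is eventually regular for $\sigma_\alpha$.

For regular $t$, Lemma~\ref{L:ideals} shows that the categories
\[
\cF^t_v=\cC_{\{u:\,u\preceq_tv\}}
\]
form a strictly increasing flag with successive quotients $\gr_v$. Write $\cF^t_{\prec v}$ for the predecessor of $\cF^t_v$, which is zero for the first vertex. The \emph{leading vertex} of $G\ne0$ is the first $v$ with $G\in\cF^t_v$. For any $E$ define
\[
\mu^t_\sigma(E,G)=\begin{cases}m^t_{\sigma_v}(E)/m^t_{\sigma_v}(G)&\text{if }E\in\cF^t_v,\\ \infty&\text{otherwise,}\end{cases}
\]
where masses are those of the images in $\gr_v$. By Lemma~\ref{L:triangle}, this is subadditive in $E$ on exact triangles, and shifting $E$ multiplies it by $e^t$. Also $\mu^t(E,G)=\mu^t(E,P)\,\mu^t(P,G)$ unless the product is $0\cdot\infty$.

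\begin{lem}\label{L:growth}
If (T1) holds and $t$ is regular for $\sigma$, then $\mu^t_\alpha(E,G)\to\mu^t_\sigma(E,G)$ for all $E$ and all $G\ne0$.
\end{lem}

\begin{proof}
Suppose first that $E$ and $G$ are $t$-well-placed for $\sigma$, and hence eventually for $\sigma_\alpha$ by \eqref{E:persist}. Their leading vertices are then their dominant ones. So at $\sigma$, and eventually at $\sigma_\alpha$,
\[
\mu^t(E,G)=\exp h_t\big(\delta_{12}(\ell^t(G,E))\big).
\]
The map $\exp h_t:\overline\bC\to[0,\infty]$ is defined and continuous except at the two points $p\infty$ with $h_t(p)=0$. Regularity excludes these, so the claim follows from (T1).

Now fix $v$. The objects $E$ with $\mu^t_\alpha(E,P_v)\to0$ form a triangulated subcategory. By the first case it contains $\cC_{\le u}\setminus\cC_{<u}$ for all $u\prec_tv$, so it contains $\cF^t_{\prec v}$. If $E$ has leading vertex $v$, then by Lemma~\ref{L:ideals} it is joined to some $E'\in\cC_{\le v}\setminus\cC_{<v}$ by a roof with cones in $\cF^t_{\prec v}$. Subadditivity and the first case give
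\[
\lim\mu^t_\alpha(E,P_v)=\lim\mu^t_\alpha(E',P_v)=\mu^t_\sigma(E',P_v)=\mu^t_\sigma(E,P_v)\in(0,\infty).
\]
Finally, if $E$ and $G$ have leading vertices $u$ and $v$, use
\[
\mu^t_\alpha(E,G)=\mu^t_\alpha(E,P_u)\,\mu^t_\alpha(P_u,P_v)\,/\,\mu^t_\alpha(G,P_v).\qedhere
\]
\end{proof}

\begin{prop}\label{P:unique}
A net satisfies (T1) for at most one $\sigma$.
\end{prop}

\begin{proof}
Suppose it does so for $\sigma$ and $\sigma'$. Choose $t$ so large that, for both points, $\pm t$ are regular and $<_t$ equals $<$. The nonzero members of the flag $\cF^{\pm t}$ are the categories $\{E:\mu^{\pm t}(E,G)<\infty\}$ for $G\ne0$. By Lemma~\ref{L:growth}, $\sigma$ and $\sigma'$ have the same two flags.

Use the flag $\cF^t$ to identify their terminal sets. By Lemma~\ref{L:ideals},
\[
\cF^t_v\cap\cF^{-t}_u\not\subset\cF^t_{\prec v}\iff v\preceq_{-t}u.
\]
So $\cF^{-t}_v$ is the smallest member of the second flag whose intersection with $\cF^t_v$ is not contained in $\cF^t_{\prec v}$. It is therefore the same for $\sigma$ and $\sigma'$. By Lemma~\ref{L:ideals} again, so are
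\[
\cC_{\le v}=\cF^t_v\cap\cF^{-t}_v\qquad\text{and}\qquad\cC_{<v}=\cF^t_{\prec v}\cap\cF^{-t}_v.
\]

Since $\AR_N$ is Hausdorff, (T1) now gives $\ell^s_\sigma(E_\bullet)=\ell^s_{\sigma'}(E_\bullet)$ for all $s$ and all finite families in $\bigcup_v(\cC_{\le v}\setminus\cC_{<v})$. Taking one object for each $v$ shows that the two multi-scale lines agree.

Taking two objects at the same $v$, and fixing lifts, shows that $c(s)=\ell^s_{\sigma'_v}(E)-\ell^s_{\sigma_v}(E)$ is independent of $E\in\gr_v\setminus0$. Its real part is constant in $s$. Its imaginary part is nondecreasing, by taking $E$ to be $\sigma_v$-semistable, and nonincreasing, by taking $E$ to be $\sigma'_v$-semistable. So after changing a lift we have $c=0$. The functions $\ell^s$ determine the semistable objects, their phases and their masses. Hence $\sigma_v=\sigma'_v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:top}]
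Consider the topology generated by the following subsets of $\{\tau:\sigma\rightsquigarrow\tau\}$, for all $\sigma$:
\begin{enumerate}[label=(\roman*)]
\item the $\tau$ for which a given family $E_\bullet$ is $t$-well-placed and $\ell^t_\tau(E_\bullet)$ lies in a given open set;
\item the $\tau$ with $\vec d(\sigma,\tau)<\epsilon$, for given $\epsilon$ and reference objects;
\item the $\tau$ for which a given $\sigma$-stable $E\in\cC_{\le v}\setminus\cC_{<v}$ is equivalent modulo $\cC_{<v}$ to a $\tau$-stable object.
\end{enumerate}
A net that converges in this topology satisfies (T1)--(T3). Conversely, let $\tau_\alpha$ satisfy (T1)--(T3) with limit $\tau$, and let $\tau$ lie in one of these sets. We show that $\tau_\alpha$ eventually lies in it too. Write $\cB_\bullet$ for the decomposition of $\tau$ and $f$ for the map of $\sigma\rightsquigarrow\tau$. Eventually $\sigma\rightsquigarrow\tau\rightsquigarrow\tau_\alpha$.

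For (i), use \eqref{E:persist} and (T1). For (iii), let $F\equiv E\bmod\cC_{<v}$ be $\tau$-stable. Its dominant vertex for $\tau$ is $w=fv$. By (T3), $F$ is eventually equivalent to a $\tau_\alpha$-stable object modulo $\cB_{<w}$, and $\cB_{<w}\subset\cC_{<v}$.

For (ii), let $Q_w$ be the reference objects for $\tau$. Given $E\in\cC_{\le v}\setminus\cC_{<v}$, choose $E'$ nearly attaining the infimum in $\vec d(\sigma,\tau)$. By Lemma~\ref{L:coarse}(b) we may take $E'\in\cB_{\le w}\setminus\cB_{<w}$, where $w=fv$. Then choose $E''\equiv E'\bmod\cB_{<w}$ nearly attaining the infimum in $\vec d(\tau,\tau_\alpha)$. We have $E''\equiv E\bmod\cC_{<v}$. Allowing for the change of normalization from $Q_w$ to $P_v$, we obtain
\[
\vec d(\sigma,\tau_\alpha)\le\vec d(\sigma,\tau)+\vec d(\tau,\tau_\alpha)+\max_v\big|\big(\ell_{\tau_\alpha}(P_v)-\ell_{\tau_\alpha}(Q_{fv})\big)-\big(\ell_\tau(P_v)-\ell_\tau(Q_{fv})\big)\big|.
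\]
The last two terms tend to $0$ by (T2) and (T1).

So this topology has the required convergent nets, which determine it. It is Hausdorff by Proposition~\ref{P:unique}. Autoequivalences as in the statement preserve (T1)--(T3).

Finally let $\sigma\in\Stab(\cC)/\bC$. The set $\{\tau:\sigma\rightsquigarrow\tau\}$ is open and equals $\Stab(\cC)/\bC$. On it, $\vec d(\sigma,\tau)$ is the distance $d$ between the lifts with $\ell(P)=0$, where $P$ is the reference object. So (T2) is convergence in $\Stab(\cC)/\bC$. This implies (T1) by Lemmas~\ref{L:triangle} and~\ref{L:markings}, and (T3) by (B2).
\end{proof}

\begin{rem}\label{R:weak}
Condition (T1) is the form of weak convergence used in the proof of \cite[Thm.~5.6]{HLR}, where $t$ takes both signs. As printed, \cite[Def.~5.1]{HLR} asks for more: $\ell^t(E_\bullet)$ should be continuous even at coarsenings where $E_\bullet$ has ceased to be $t$-well-placed. Adding these open sets refines our topology without changing it on $\Stab(\cC)/\bC$, so Theorem~\ref{T:top} remains true. But Theorem~\ref{T:A}(2) then fails.

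To see this, let $\cC$ be generated by two completely orthogonal exceptional objects $E_1,E_2$. Let $\sigma$ be the admissible point with $\cC_{\le v_i}=\langle E_i\rangle$ and $\fp(v_1,v_2)=e^{-i\pi/4}$. It coarsens the filtration $\langle E_1\rangle\subset\cC$, for which $E_1\oplus E_2$ is $t$-well-placed for all $t$. So a net in $\Stab(\cC)/\bC$ converging to $\sigma$ would need $m^t(E_1\oplus E_2)/m^t(E_2)\to1$. This ratio is $1+e^{-h_t(z)}$, where $z=\ell(E_2)-\ell(E_1)\to e^{-i\pi/4}\infty$, and for $t=2\pi$ it tends to $\infty$.
\end{rem}

\section{Admissible points}

\subsection{Splittings and glued points}

Following \cite[Defs.~3.29, 6.2]{HLR}, an \emph{admissible} point $\sigma$ satisfies the two conditions below. It also satisfies a mass-boundedness condition, which we do not need.
\begin{enumerate}[label=(A\arabic*)]
\item If $X<Y$ are maximal proper subclusters of the same cluster, then $\cC_X\subset\cC_Y$ has both adjoints.
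\item For every generic coarsening $\cC=\langle\cD_v\rangle_{v\in V}$ with $f$ bijective, the $\sigma_v$ have lifts to $\cD_v\simeq\gr_v$ that are strongly gluable in the sense of \cite{HLJR}.
\end{enumerate}
Of strong gluability we use only two consequences, neither of which depends on the lifts $\sigma_v=(Z_v,\cP_v)$.
\begin{enumerate}[label=(G\arabic*)]
\item There is $K$ such that $\Hom(\cP_u(\phi),\cP_v(\psi))=0$ whenever $\cD_u$ precedes $\cD_v$ and $\psi<\phi-K$.
\item Each $\sigma_v$ has the support property for $\cl:K_0(\cD_v)\to\Lambda$, so that $\sigma_v\in\Stab(\cD_v)$.
\end{enumerate}
Condition (G1) follows from the vanishing of $\Hom^{\le0}$ between hearts that gluing requires. Condition (G2) holds whenever $\Lambda_\bQ$ is the direct sum of the spans of the $\cl(\cD_v)$. That is the setting for gluing in \cite{HLJR}, and it is automatic at generic points.

A \emph{splitting} of $\sigma$ is a semiorthogonal decomposition $\cC=\langle\cD_v\rangle_{v\in V}$, ordered by $\lhd$, such that $\cC_{\le v}=\langle\cD_u:u\le v\rangle$ for all $v$. Then $\cD_v\simeq\gr_v$, and for an ideal $I$ the category $\cC_I$ consists of the objects whose components outside $I$ vanish. So if $E$ is $t$-well-placed with dominant vertex $v$, then $\Pi E=E_v$, and $E_u=0$ unless $u\le_tv$. A generic point is split by the $\cC_{\le v}$ themselves.

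\begin{lem}\label{L:split}
An admissible point has a splitting that satisfies (G1) and (G2).
\end{lem}

\begin{proof}
We construct a splitting by induction on $|V|$, using only the left adjoints in (A1). For each block $X$ they give $\cC_X=\langle\cC_{<X},\cD_X\rangle$ with $\cD_X\simeq\gr_X$. The decomposition of $\gr_X$ in Construction~\ref{C:rows} again has these left adjoints, because $\langle\cB,\cD\rangle/\cN=\langle\cB/\cN,\cD\rangle$ for thick $\cN\subset\cB$. By induction it has a splitting, which we transport to $\cD_X$. Concatenate these splittings, from left to right in each row and from the bottom row to the top. The result is a splitting of $\sigma$, because for $v\in X$ the category $\cC_{\le v}$ is the preimage of $(\gr_X)_{\le v}$.

For small $\epsilon>0$, the line $(e^{i\epsilon}z_v)_v$ is generic, induces the same order $\lhd$, and satisfies (C1) and (C2) with $f=\mathrm{id}$. The $\cD_v$ form a multi-scale decomposition over it. Condition (C3) holds because $\cC_X=\langle\cC_{<X},\langle\cD_v\rangle_{v\in X}\rangle$ for every cluster $X$. So (A2) applies.
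\end{proof}

Fix a point $\sigma$ with such a splitting. Choose reference objects $P_v\in\cD_v$, and lifts with $\ell_{\sigma_v}(P_v)=0$. Comparing phases with those of the $\sigma_v$, we see from (G1) that
\begin{equation}\label{E:far}
\text{the $\zeta_v\cdot\sigma'_v$ satisfy \eqref{E:glue} if $d(\sigma_v,\sigma_v')\le1$ and $\Im(\zeta_v-\zeta_u)>\pi(K+3)$ for all $u\lhd v$.}
\end{equation}

Let $\sigma\rightsquigarrow\tau$ via a $\lhd$-monotone map $f$, with $\tau$ generic. We say that $\tau$ is \emph{glued from} $\tau_v\in\Stab(\cD_v)$ if, for each $w$, its factor $\cB_{\le w}$ is $\langle\cD_v:fv=w\rangle$ and carries the stability condition $\gl(\tau_v:fv=w)$.

\begin{lem}\label{L:glueconv}
Let $\sigma_\alpha$ be glued from $(\tau_{v,\alpha})_v$. If $\tau_{v,\alpha}\to\sigma_v$ in $\Stab(\cD_v)/\bC$ for each $v$, and $\ell_\alpha(P_\bullet)\to\ell_\sigma(P_\bullet)$ in $\AR_V$, then $\sigma_\alpha\to\sigma$.
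\end{lem}

\begin{proof}
Write $\tau_{v,\alpha}=\zeta_{v,\alpha}\cdot\sigma_{v,\alpha}$ with $\zeta_{v,\alpha}=\ell_\alpha(P_v)$, so that $\sigma_{v,\alpha}\to\sigma_v$ in $\Stab(\cD_v)$. Any $E\in\cC_{\le v}\setminus\cC_{<v}$ is equivalent to its component $E_v$. By Lemma~\ref{L:glue}, this gives $\vec d(\sigma,\sigma_\alpha)\le\max_vd(\sigma_v,\sigma_{v,\alpha})$, and hence (T2). Together with (B2) it also gives (T3).

For (T1), let $E$ be $t$-well-placed with dominant vertex $v$. Normalize so that $\zeta_{v,\alpha}=0$. The dominant projection of $E$ for $\sigma_\alpha$ is its component in $\cB_{\le f_\alpha v}$. So Lemma~\ref{L:glue} gives
\[
m^s_\alpha(E)=m^s_{\sigma_{v,\alpha}}(E_v)+\sum_{u<_tv,\ f_\alpha u=f_\alpha v}e^{-h_s(\zeta_{v,\alpha}-\zeta_{u,\alpha})}\,m^s_{\sigma_{u,\alpha}}(E_u).
\]
In each term that occurs, $\zeta_{v,\alpha}-\zeta_{u,\alpha}=\delta_{uv}(\ell_\alpha(P_\bullet))$, which tends to $\fp(u,v)\infty$. Also $h_s(\fp(u,v))>0$ for all $s$ in an open interval containing $[-|t|,|t|]$. For such $s$, Lemma~\ref{L:triangle} gives $m^s_\alpha(E)\to m^s_{\sigma_v}(E_v)$. By \eqref{E:moments},
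\[
\ell^t_\alpha(E)-\ell_\alpha(P_v)\to\ell^t_\sigma(E)-\ell_\sigma(P_v).
\]
Now (T1) follows from Lemma~\ref{L:markings}.
\end{proof}

\subsection{The closure of the interior}

\begin{prop}\label{P:closure}
Every admissible point $\sigma$ is the limit of a path in $\Stab(\cC)/\bC$.
\end{prop}

\begin{proof}
Choose a splitting as in Lemma~\ref{L:split} and polynomials $z_v$ representing $\Sigma$. For real $s\gg0$ put
\[
\zeta_v(s)=e^{i/\sqrt s}\,z_v(s).
\]
By the definition of $\delta$ and $\rho$, the tuple $(\zeta_v(s))_v$ converges to $\Sigma=\ell_\sigma(P_\bullet)$ in $\AR_V$. If $u\lhd v$, then $\Im(\zeta_v-\zeta_u)\to+\infty$. This is clear when $\Im\fp(u,v)>0$. When $u<v$, the difference $z_{uv}$ has leading term $aT^m$ with $a>0$ and $m\geq1$, and the imaginary part is $as^m\sin(s^{-1/2})+O(s^{m-1})$. In this case also $\Re(\zeta_v-\zeta_u)\to+\infty$.

Define $Z_s$ on $\Lambda_\bQ$ to be $e^{\zeta_v(s)}Z_v$ on $M_v\cong\Lambda_{\le v}/\Lambda_{<v}$. On $\Lambda_{\le v}=\bigoplus_{u\le v}M_u$ we have $e^{-\zeta_v}Z_s\to Z_v$. By (G2) and (B1) there are paths $\sigma_{v,s}\to\sigma_v$ in $\Stab(\cD_v)$ with central charges $e^{-\zeta_v}Z_s$. By \eqref{E:far} and Lemma~\ref{L:glue}, for $s\gg0$ the $\zeta_v\cdot\sigma_{v,s}$ glue to a stability condition on $\cC$. It has $\ell(P_v)=\zeta_v+o(1)$, so Lemmas~\ref{L:markings} and~\ref{L:glueconv} show that it converges to $\sigma$.
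\end{proof}

\begin{rem}\label{R:lattice}
Condition (G2) cannot be dropped. Let $\cC$ be generated by completely orthogonal exceptional objects $E_0,E_1,\dots$, with classes $\cl E_0=(1,0)$ and $\cl E_n=(n,1)$ in $\bZ^2$ for $n\ge1$. Let $\sigma$ be given by the filtration $\langle E_0\rangle\subset\cC$, with all $E_n$ for $n\geq1$ of phase $0$ and mass $1$ in the quotient. All the adjoints, Hom-vanishings and mass bounds in the definition of admissibility are trivially available.

But for any $\tau\in\Stab(\cC)$, the object $E_0$ is semistable, so $Z_\tau(E_0)\neq0$ and $m_\tau(E_n)\to\infty$. Every object equivalent to $E_n$ modulo $\langle E_0\rangle$ has $E_n$ as a summand. Hence $\vec d(\sigma,\tau)=\infty$.
\end{rem}

\subsection{Charts at generic points}

Let $\cG\subset\Astab(\cC)$ be the set of generic points satisfying (G1). It contains all generic admissible points. For $\sigma\in\cG$, a \emph{stable basis} is a family of $\sigma$-stable objects $P_1,\dots,P_n$ whose classes form a basis of $\Lambda_\bQ$. One exists, since stable objects generate $\cC$.

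\begin{thm}\label{T:corners}
The set $\cG$ is open. For $\sigma\in\cG$ and any stable basis $P_\bullet$, the map $\lambda:\tau\mapsto\ell_\tau(P_\bullet)$ is a homeomorphism from an open neighborhood of $\sigma$ onto an open subset of $\AR_n$. These charts are smoothly compatible.
\end{thm}

\begin{proof}
Let $N_v=\{i:P_i\in\cC_{\le v}\}$. The classes of these objects form a basis of $M_v$. Take one of them as the reference object $P_v$, and denote its index by $v$ as well.

By (B1) and (B2), $\sigma_v$ lies in a continuous family $\sigma_v(c)\in\Stab(\cC_{\le v})$, where $c$ ranges over an open subset $O_v$ of $\{c\in\bC^{N_v}:c_v=0\}$, such that each $P_i$ with $i\in N_v$ is stable and $\ell(P_i)=c_i$. Shrink $O_v$ so that $d(\sigma_v,\sigma_v(c))<\frac14$.

Let $O\subset U_{\lambda(\sigma)}$ be the open neighborhood of $\lambda(\sigma)$ on which
\[
(\delta_{vi})_{i\in N_v}\in O_v,\qquad\Im\delta_{uv}>\pi(K+3)\ \text{ if }u\lhd v,\qquad\Re\delta_{uv}>0\ \text{ if }\Re\fp(u,v)>0.
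\]
At a point $p\infty$, the last two conditions mean $\Im p>0$ and $\Re p>0$.

\smallskip\noindent\emph{A section of $\lambda$.}
Let $x\in O$, and let $W$ be its set of terminal components. Each $N_v$ lies in one of them, which we call $fv$. By the definition of $O$, the line underlying $x$ is generic and $f$ satisfies (C1) and (C2). The categories $\cB_{\le w}=\langle\cC_{\le v}:fv=w\rangle$ satisfy (C3) trivially.

Choose an origin on each terminal component, so that the markings become numbers $x_i$, and put $\tau_v=x_v\cdot\sigma_v((x_i-x_v)_{i\in N_v})$. The $M_v$ are independent, so by \eqref{E:far} and Lemma~\ref{L:glue} we obtain a point $\Psi(x)$ glued from the $\tau_v$. All $P_i$ are stable for it, and $\lambda(\Psi(x))=x$. It lies in $\cG$, because on each $\cC_{\le v}$ its phases differ from those of $\sigma_v$ by a bounded amount.

\smallskip\noindent\emph{The section is continuous.}
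Let $x_\alpha\to x$ in $O$. Eventually $x_\alpha\in U_x$, and the nonzero signs of $\Re\delta$ and $\Im\delta$ between different components of $x$ persist. So $\Psi(x)\rightsquigarrow\Psi(x_\alpha)$. By associativity, $\Psi(x_\alpha)$ is glued from the stability conditions $\gl(\tau_{v,\alpha}:fv=w)$ on the factors $\cB_{\le w}$ of $\Psi(x)$. Within one component of $x$, the $\delta_{ij}(x_\alpha)$ converge in $\bC$. By continuity of gluing, these stability conditions therefore converge, modulo $\bC$, to those of $\Psi(x)$. Apply Lemma~\ref{L:glueconv} at $\Psi(x)$, with reference objects among the $P_i$, to get $\Psi(x_\alpha)\to\Psi(x)$.

\smallskip\noindent\emph{The section fills a neighborhood.}
Let $\cU$ be the set of $\tau$ such that $\sigma\rightsquigarrow\tau$, $\vec d(\sigma,\tau)<\frac14$, all $P_i$ are $\tau$-stable, and $\lambda(\tau)\in O$. It is an intersection of sets of types (i)--(iii), so it is an open neighborhood of $\sigma$. We claim that $\tau=\Psi(x)$ for $\tau\in\cU$ and $x=\lambda(\tau)$.

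The two points have the same multi-scale line. They have the same factors $\cB_{\le w}$ by (C3), since every $\cC_{<X}$ is zero. On $\cB_{\le w}$, choose the lifts of both with $\ell(P_i)=x_i$. Their central charges agree on a basis, so they are equal.

A $\Psi(x)$-semistable object of phase $\phi$ is a direct sum of $\tau_v$-semistable objects of phase $\phi$. For each summand, the HN phases for $x_v\cdot\sigma_v$ are within $\frac14$ of $\phi$. Since $\vec d(\sigma,\tau)<\frac14$ and $\cC_{<v}=0$, its HN phases for $\tau$ are within $\frac12$ of $\phi$. The claim follows from (B3).

Thus $\cU\subset\cG$, and $\lambda$ maps $\cU$ bijectively onto the open set $\Psi^{-1}(\cU)$. It is continuous by (T1), and its inverse is $\Psi$.

\smallskip\noindent\emph{Compatibility.}
If a point lies in two charts, then both families $P_\bullet$ and $P'_\bullet$ are stable bases for it, so we may take that point to be $\sigma$. Say $P'_j\in\cC_{\le v(j)}$. Its class is a rational combination of the classes of the $P_i$ with $i\in N_{v(j)}$. So near $\sigma$,
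\[
g_j=\ell(P_j')-\ell(P_{v(j)})=\log\big(Z(P'_j)/Z(P_{v(j)})\big)
\]
is a holomorphic function of the level $0$ coordinates $b_e$ of $\lambda(\tau)$. The transition map is $z'_j=z_{v(j)}+g_j$. In the notation of Proposition~\ref{P:charts}, a pair $(j,k)$ of level $m$ has
\[
\lim z'_{jk}/R_m=B'_{jk}:=B_{v(j)v(k)}+r_1\cdots r_m\,(g_k-g_j).
\]
This is smooth, and it is nonzero near $\sigma$ if $m\ge1$. The new coordinates are $b'_e=B'_e/|B'_{e_m}|$ for an edge $e$ of level $m$, and $r'_m=r_m|B'_{e_{m-1}}|/|B'_{e_m}|$. Here the edges belong to the tree chosen for $P'_\bullet$, and $B'_{e_0}=1$. These functions are smooth.
\end{proof}

This completes the proof of Theorem~\ref{T:A}.

\end{document}
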